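\documentclass[prd,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ap}{\approx}

\begin{document}

\title{Two Large Neutrino Mixing Angles and Small $\theta_{13}$
from a Single Horizontal $U(1)$ Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether one horizontal $U(1)_X$ symmetry, broken by one flavon, can
give large $\theta_{12}$ and $\theta_{23}$ together with small $\theta_{13}$
and $m_2/m_3$, without a pseudo-Dirac pair. We prove that it cannot if the
neutrino mass matrix has the factorized form that follows from a holomorphic
see-saw and that was used in earlier $R$-parity violating models. We then
construct models in which it does. They contain one singlet neutrino and
bilinear $R$-parity violation, with anomaly-mediated gaugino masses and scalar
masses near $10^3$ TeV. A single parameter of order $8\pi^2\lambda^4$, where
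$\lambda$ is the Cabibbo angle, controls both $\theta_{13}$ and $m_2/m_3$.
The mixed anomalies cancel by the Green-Schwarz mechanism and the proton is
stable. The flavor fractions in wino decay are fixed by the first row of the
neutrino mass matrix, independently of all unknown coefficients.
\end{abstract}

\maketitle

A theory of fermion masses has to explain why quarks mix weakly while leptons
have two large mixing angles and one small one. For the quarks and the charged
lepton masses, a horizontal $U(1)_X$ broken by a single field, the flavon, is
enough \cite{FN}. In supersymmetric (SUSY) models the same symmetry can replace
$R$-parity in controlling baryon and lepton number ($B/L$) violation
\cite{BGNN}. Choi, Hwang and Chun \cite{CHC} showed that the remaining
$L$-violation can then generate the atmospheric and solar neutrino masses.
Their models give $U_{e2}\ap U_{e3}\ap\lambda^2$, where $\lambda$ is the
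Cabibbo angle, and are excluded by the large solar angle. The underlying
difficulty is that $U_{e2}$ and $U_{e3}$ are governed by the same charge
difference. Choi, Chun, Hwang and Song \cite{CCHS} concluded that an anomalous
$U(1)_X$ with one flavon cannot produce the required textures, and added a
second flavon. King \cite{King} obtained the observed pattern from the
dominance of one singlet neutrino, using a conjugate pair of flavons. Later
single-flavon models without $R$-parity achieved anomaly cancellation and a
stable proton \cite{MNRV,DLMT,Hinata}, but we know of none in which the
symmetry separates $\theta_{13}$ from $\theta_{12}$ in a hierarchical spectrum.
The problem also appears in a recent lepton model with non-invertible selection
rules, where $\theta_{12}$ and $m_2/m_3$ come from adjusted coefficients
\cite{DKQ}.

In this paper we prove a general form of this obstruction and then show how to
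evade it with one flavon. The key is that the K\"ahler potential is insensitive
to the sign of a charge, while the superpotential is not. If the electron
doublet has the charge opposite to that of the other two, all three flavors mix
equally with the gauginos, but only $\nu_\mu$ and $\nu_\tau$ couple to a singlet
neutrino. We find charge assignments that give the quark and charged lepton
hierarchies, a stable proton, and
$\theta_{12}\ap\theta_{23}\ap1$, $\theta_{13}\ap m_2/m_3\ap8\pi^2\lambda^4$.
They also give an exact tree-level relation between wino decays and
neutrinoless double beta decay. Compared with Ref.~\cite{CHC}, the new
ingredients are one singlet, a flavor-blind $Z_4$ $R$-symmetry that fixes the
scale of the bilinear terms, and a different mediation of SUSY breaking.

\medskip

We first fix the selection rule and the notation. The flavon $\phi$ has charge
$-1$, and $\lambda=\langle\phi\rangle/M=0.22$ is taken real, with $M$ near the
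Planck scale. An operator of integer charge $n$ appears in the K\"ahler
potential with a coefficient $\ap\lambda^{|n|}$. It appears in the
superpotential with a coefficient $\ap\lambda^n$ if $n\ge0$, and not at all if
$n<0$. Operators of fractional charge are absent from both. In such estimates
$\ap$ means equality up to a factor of order unity. The charges of
$Q_i,U^c_i,D^c_i,L_i,E^c_i,H_1,H_2$ are written $q_i,u_i,d_i,l_i,e_i,h_1,h_2$.

In the charged lepton mass basis we write
$m^\nu=U\,{\rm diag}(m_1,m_2,m_3)\,U^T$, with the Majorana phases included in
$U$. The current best fit for normal ordering is \cite{NuFit}
\begin{align}
&\sin^2\theta_{12}=0.3039,\quad \sin^2\theta_{23}=0.480,\quad
\sin^2\theta_{13}=0.0224,\quad \delta=207^\circ,\nonumber\\
&\Delta m^2_{21}=7.451\times10^{-5}\,{\rm eV}^2,\quad
\Delta m^2_{31}=2.514\times10^{-3}\,{\rm eV}^2 .
\label{data}
\end{align}
For $m_1=0$ this gives $m_2=8.63$ meV, $m_3=50.1$ meV and $m_2/m_3=0.172$,
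close to $\sin\theta_{13}=0.150$.

\medskip

Let us see why this pattern is hard to obtain. Suppose that, up to overall
factors, the lepton mass matrices of the canonically normalized fields are
\begin{equation}
m^\nu=R^TDADR,\qquad m^e=R^TDCER',
\label{fact}
\end{equation}
where $D={\rm diag}(\lambda^{l_i})$ and $E={\rm diag}(\lambda^{e_i})$. The
matrices $R$ and $R'$ remove the K\"ahler mixing and tend to unity as
$\lambda\to0$. The matrices $A=A^T$ and $C$ are independent of $\lambda$ but
otherwise arbitrary, so they may have zeros or vanishing minors.

This form is quite general. Integrating out any set of singlets or triplets
with superpotential masses and couplings gives a coefficient of
$L_iH_2L_jH_2$ that is holomorphic in $\phi$. By $U(1)_X$ invariance it is a
constant times $\phi^{l_i+l_j+2h_2}$, where the power may be negative. The mass
matrices of Refs.~\cite{CHC,Hinata} also have this form, with the relative
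weight of their two contributions contained in $A$. We claim the following.

{\it Let both matrices in Eq.~(\ref{fact}) have rank at least two, and let the
ratios of consecutive masses stay away from one as $\lambda\to0$. If the
limiting angles satisfy $0<\theta_{12},\theta_{23}<\pi/2$ and
$\theta_{13}<\pi/2$, then $l_1=l_2=l_3$.}

To prove this, write either matrix as ${\cal M}=R^T{\cal M}_0R''$, with
$({\cal M}_0)_{ij}=\lambda^{l_i+k_j}G_{ij}$. Here $(k,G,R'')$ is $(l,A,R)$ or
$(e,C,R')$. Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of
${\cal M}$, and $w_1,w_2,w_3$ the corresponding eigenvectors of
${\cal M}{\cal M}^\dagger$. For $p=1,2$, the matrix $\wedge^p{\cal M}_0$ of
$p\times p$ minors has entries $\lambda^{l_I+k_J}G_{IJ}$. The labels $I,J$ are
sets of $p$ indices, $l_I=\sum_{i\in I}l_i$, and $G_{IJ}$ is the minor of $G$.
Let $s$ be the smallest exponent among the nonzero minors. Since
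$R,R''\to1$,
\begin{equation}
\lambda^{-s}\wedge^p{\cal M}\to\hat G,\qquad
\hat G_{IJ}=\begin{cases}G_{IJ}&\text{if } l_I+k_J=s,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
An entry $(\hat G\hat G^\dagger)_{II'}$ can be nonzero only if $l_I=l_{I'}$,
so $\hat G\hat G^\dagger$ commutes with the charge. The two largest singular
values of $\wedge^p{\cal M}$ have the ratio $\sigma_{p+1}/\sigma_p$, which
stays away from one. The largest eigenvalue of $\hat G\hat G^\dagger$ is
therefore simple, and its eigenvector has a definite charge. Up to a phase,
this eigenvector is the limit of $w_1$ for $p=1$ and of $w_1\wedge w_2$ for
$p=2$. In three dimensions $w_1\wedge w_2$ is dual to $w_3^*$, so the limit of
$w_3$ has a definite charge. So does that of $w_2$, which is orthogonal to the
other two.

Thus each charged lepton and each neutrino has a definite charge in the limit,
and an element of $U$ survives only between states of equal charge. By
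assumption $U_{e1}$, $U_{e2}$, $U_{\mu3}$ and $U_{\tau3}$ survive. Since
$|U_{\mu3}|<1$, so does $U_{\mu1}$ or $U_{\mu2}$. These elements connect all
six states, which proves the claim.

With equal charges, $m^\nu$ tends to a multiple of $A$, and $m_2/m_3$ is not
suppressed by $\lambda$. Moreover $U(1)_X$ does not distinguish $A$ from
$V^TAV$ for any unitary $V$, so it cannot make $\theta_{13}$ small. This
extends the tension between large mixing and mass hierarchy discussed in
Ref.~\cite{GNS} to three flavors with arbitrary holomorphic zeros and K\"ahler
mixing. The known exception is a pseudo-Dirac pair \cite{GNS,CCHS}, for which
the observed departure of $\theta_{12}$ from $\pi/4$ must come from subleading
terms.

\medskip

As we will show below, a single flavon can instead give
\begin{equation}
m^\nu=aa^T+bb^T,\qquad a=(0,a_\mu,a_\tau),\qquad b=(b_e,b_\mu,b_\tau),
\label{ab}
\end{equation}
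with comparable nonzero entries within each vector. This is the texture of
sequential dominance \cite{King}, and the reconstruction of such a texture from
low energy data is known from the see-saw with two singlets \cite{IR}. We
derive the relations that we need.

The matrix has rank two, so $m_1=0$. Its first row is
\begin{equation}
m^\nu_{e\ell}=b_eb_\ell\qquad(\ell=e,\mu,\tau).
\label{row}
\end{equation}
Define $m_{\beta\beta}=|m^\nu_{ee}|$ and
$m_\beta^2=\sum_\ell|m^\nu_{e\ell}|^2=m_2^2|U_{e2}|^2+m_3^2|U_{e3}|^2$, the
masses measured in double and single beta decay. Then
\begin{equation}
|b_e|^2=m_{\beta\beta},\qquad |b|^2=m_\beta^2/m_{\beta\beta}.
\label{bnorm}
\end{equation}
The null vector $U^*_{\ell1}$ is proportional to
$a\times b=(a_\mu b_\tau-a_\tau b_\mu,\;a_\tau b_e,\;-a_\mu b_e)$. Also
$\wedge^2m^\nu=(a\wedge b)(a\wedge b)^T$ gives $m_2m_3=|a\times b|^2$. Hence
$|(a\times b)_\ell|^2=m_2m_3|U_{\ell1}|^2$, and in particular
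\begin{equation}
|a_\mu|^2=\frac{m_2m_3|U_{\tau1}|^2}{m_{\beta\beta}},\qquad
|a_\tau|^2=\frac{m_2m_3|U_{\mu1}|^2}{m_{\beta\beta}}.
\label{anorm}
\end{equation}
We add these, use $|U_{\mu1}|^2+|U_{\tau1}|^2=|U_{e2}|^2+|U_{e3}|^2$, and
compare with Eq.~(\ref{bnorm}). The result is independent of all phases:
\begin{equation}
\rho\equiv\frac{|b|^2}{|a|^2}
=\frac{m_2}{m_3}\cos^2\psi+\frac{m_3}{m_2}\sin^2\psi,\qquad
\tan\psi=\left|\frac{U_{e3}}{U_{e2}}\right| .
\label{rho}
\end{equation}
It follows that $m_2/m_3\le\rho$ and
$\sin^2\theta_{13}\le\sin^2\psi\le\rho\,m_2/m_3$. Therefore
\begin{equation}
m_2/m_3\le\rho,\qquad \sin\theta_{13}\le\rho
\label{bounds}
\end{equation}
for all values of the coefficients. For small $\rho$ the heaviest state is
$a/|a|$ with mass $|a|^2$, and to leading order
\begin{equation}
\frac{m_2}{m_3}=\frac{|a\times b|^2}{|a|^4},\quad
\sin\theta_{13}=\frac{|b_e|\,|a^\dagger b|}{|a|^3},\quad
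\tan\theta_{23}=\left|\frac{a_\mu}{a_\tau}\right|,\quad
\tan\theta_{12}=\frac{|a|\,|b_e|}{|a_\mu b_\tau-a_\tau b_\mu|}.
\label{angles}
\end{equation}
The second relation follows from $m_3U_{e3}=b_e\sum_\ell b_\ell U^*_{\ell3}$,
and the last two from the null vector. So $m_2/m_3$ and $\theta_{13}$ are of
order $\rho$, while $\theta_{12}$ and $\theta_{23}$ are of order one and
generically not maximal.

Conversely, take any symmetric matrix of rank two with $m^\nu_{ee}\neq0$ and
define $b$ by Eq.~(\ref{row}). Then $m^\nu-bb^T$ has rank one and a vanishing
first row, so $m^\nu$ has the form (\ref{ab}). The data (\ref{data}) can thus
be fitted exactly, and they require $\rho=0.57$. What a model must explain is
the zero in $a$, the comparable entries, and the sizes of $|a|^2$ and $\rho$.

\medskip

We now turn to the origin of Eq.~(\ref{ab}). We add one singlet $N$ to the
minimal SUSY standard model and write $L_\alpha=(H_1,L_i)$, $\alpha=0,\dots,3$.
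The charges are
\begin{equation}
h_1+h_2=0,\qquad l_i+h_2=(-9,\,9,\,9),\qquad X(N)=-1.
\label{charges}
\end{equation}
The other charges, listed in Table~\ref{tab} for two models, give the usual
quark and charged lepton hierarchies. We also impose a flavor-blind $Z_4$
$R$-symmetry, of the kind used to solve the $\mu$ problem \cite{Z4}. The
superpotential and $U^c,D^c,E^c,N$ have $R$-charge 2, while $\phi$ and all
$SU(2)$ doublets are neutral. This symmetry does not distinguish $H_1$ from
$L_i$, so it imposes no $R$-parity. It moves $L_\alpha H_2$ and $N^2$ from the
superpotential to the K\"ahler potential:
\begin{align}
W&=Y^u_{ij}H_2Q_iU^c_j+\Lambda^d_{\alpha jk}L_\alpha Q_jD^c_k
+\tfrac12\Lambda^e_{\alpha\beta k}L_\alpha L_\beta E^c_k
+Y_\alpha L_\alpha H_2N,\nonumber\\
K&\supset X_\alpha L_\alpha H_2+\tfrac12X_NN^2+{\rm h.c.}
\label{WK}
\end{align}
The terms $N$ and $N^3$ have negative $U(1)_X$ charge and are absent from $W$.
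The operator $U^cD^cD^c$ will turn out to have fractional charge.

We assume that SUSY is broken as in pure gravity mediation \cite{PGM}. The
SUSY-breaking field $S$ is neutral under $U(1)_X$ and enters only through
$S^\dagger S/M^2$, which multiplies each term of $K$ with an independent
coefficient. The moduli are heavy and stabilized supersymmetrically, and the
$R$-symmetry is broken only by the constant in $W$. The Giudice-Masiero
mechanism \cite{GM} then generates $\mu_\alpha L_\alpha H_2$, its scalar
counterpart $B_\alpha$, and a singlet mass $M_N$ (for the last, compare
Ref.~\cite{AHMSW}). With $m^2_{\alpha\beta}$ the soft masses of $L_\alpha$,
the selection rule gives
\begin{align}
&\frac{\mu_\alpha}{m_{3/2}}\ap\frac{B_\alpha}{m_{3/2}^2}
\ap\frac{m^2_{\alpha0}}{m_{3/2}^2}\ap(1,\lambda^9,\lambda^9,\lambda^9),
\nonumber\\
&Y_\alpha\ap(0,0,\lambda^8,\lambda^8),\qquad M_N\ap\lambda^2m_{3/2}.
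\label{sizes}
\end{align}
The first line contains $(\phi^*)^9$ for $L_1$ and $\phi^9$ for $L_{2,3}$, and
this is how the factorized form (\ref{fact}) is avoided. The use of opposite
charges to obtain equal entries is familiar from two-flavon models
\cite{King,CCHS}. Here the K\"ahler potential does the work of the second
flavon, and the superpotential keeps its zeros. Breaking of the $R$-symmetry
also induces $\langle N\rangle\ap\lambda m_{3/2}$ and
$F_N\ap\lambda m_{3/2}^2$. These shift $\mu_{2,3}$ and $B_{2,3}$ by amounts of
the order already shown, and we absorb them.

The zero in $Y_1$ must survive canonical normalization, the passage to the mass
basis, and radiative corrections. The charged lepton Yukawa matrix
$Y^e_{ik}=\Lambda^e_{0ik}$ is
\begin{equation}
Y^e\ap\lambda^3\begin{pmatrix}\lambda^{z}&0&0\\
\lambda^{z+18}&\lambda^2&1\\ \lambda^{z+18}&\lambda^2&1\end{pmatrix},
\end{equation}
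with $z=5$ in Model 1 and $z=6$ in Model 2. Among the $L$-violating trilinear
operators, $L_1QD^c$ and $L_1L_{2,3}E^c_{2,3}$ have negative charge and vanish.
All the others have charge at least 12.

Consider the two lepton numbers $L_e$, carried by $L_1$ and $E_1^c$, and $L'$,
carried by $L_{2,3}$ and $E^c_{2,3}$. Regard the K\"ahler mixings as couplings.
From the charges, every renormalizable coupling other than $Y_\alpha$ that
violates one of these numbers is $O(\lambda^9)$, and every one that violates
both is $O(\lambda^{18})$. The singlet couples to other fields only through
$Y_{2,3}$, which carry $L'$. A coupling of $N$ to $L_1$ must therefore contain
$Y_{2,3}$ and further factors that remove $L'$ and supply $L_e$. These factors
cost $\lambda^{18}$ at any loop order. For the same reason, the Yukawa entries
that mix the electron with $\mu$ and $\tau$ are $O(\lambda^{18})$. The muon
Yukawa coupling is $\ap\lambda^5$, so the resulting rotation is at most of
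order $\lambda^{13}$. In the charged lepton mass basis we thus have
\begin{equation}
|Y_e|/|Y_{\mu,\tau}|\lesssim\lambda^{13}\ap3\times10^{-9}.
\label{zero}
\end{equation}

One Higgs doublet is tuned to be light, with $v=174$ GeV. Rotate $L_\alpha$ so
that $\mu_i=0$, which changes none of these estimates. The relevant scalar
potential is
$m^2_{\alpha\beta}\tilde\nu_\alpha^*\tilde\nu_\beta
-(B_\alpha\tilde\nu_\alpha H_2^0+{\rm h.c.})$, and minimizing it with respect
to the three sneutrinos gives
\begin{equation}
\xi_i^*\equiv\frac{\langle\tilde\nu_i\rangle}{v}
=(m_L^{-2})_{ij}\left(B_j^*\sin\beta-m^2_{j0}\cos\beta\right)\ap\lambda^9 .
\label{xi}
\end{equation}
Here $m_L^2$ is the $3\times3$ slepton block, and terms of relative order
$M_Z^2/m_{3/2}^2$ are dropped. The three $B_j$ have independent coefficients,
so $\xi$ is a generic vector with three comparable entries.

The neutrinos now have Dirac masses $Y_\ell v\sin\beta$ with $N$,
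$g\xi_\ell v/\sqrt2$ with the neutral wino, and $-g'\xi_\ell v/\sqrt2$ with the
bino \cite{HS,BGNN}. Integrating out these three fermions gives, up to an
overall sign,
\begin{equation}
m^\nu_{\ell\ell'}=\frac{v^2\sin^2\beta}{M_N}\,Y_\ell Y_{\ell'}
+\frac{v^2}{2}\left(\frac{g^2}{M_2}+\frac{g'^2}{M_1}\right)\xi_\ell\xi_{\ell'} .
\label{mnu}
\end{equation}
Higgsino exchange only rescales the second term, by a relative amount of order
$M_Z^2/M_2\mu_0$. By Eq.~(\ref{zero}), this is Eq.~(\ref{ab}) with
$a\propto Y$ and $b\propto\xi$. Singlet and gaugino contributions have been
combined before, for instance in Ref.~\cite{Hinata}, where they have the same
flavor hierarchy. K\"ahler-induced $R$-parity violation has also been added to
a modular flavor model \cite{JP}.

\medskip

The gaugino masses arise at one loop, from anomaly mediation and the Higgsino
threshold \cite{AMSB}:
\begin{equation}
M_2=\frac{g^2}{16\pi^2}(m_{3/2}+\Delta),\qquad
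M_1=\frac{g'^2}{16\pi^2}(11m_{3/2}+\Delta),
\end{equation}
where $\Delta$ is at most of order $m_{3/2}$. The gauge couplings cancel in
Eq.~(\ref{mnu}). Writing $a_\ell=a_0\hat a_\ell$ and $b_\ell=b_0\hat b_\ell$,
with hatted coefficients of order unity, we find
\begin{equation}
a_0^2=\sin^2\beta\;\lambda^{14}\frac{v^2}{m_{3/2}},\qquad
b_0^2=8\pi^2\kappa\,\lambda^{18}\frac{v^2}{m_{3/2}},
\label{a0b0}
\end{equation}
where $\kappa$ is of order unity and equals $12/11$ for $\Delta=0$. The
SUSY-breaking scale drops out of the ratio:
\begin{equation}
\rho=\frac{8\pi^2\kappa\,\lambda^4}{\sin^2\beta}\,\frac{|\hat b|^2}{|\hat a|^2},
\qquad 8\pi^2\lambda^4=0.18 .
\label{rhomodel}
\end{equation}
{\it As $\lambda\to0$, Eqs.~(\ref{bounds}), (\ref{angles}) and
(\ref{rhomodel}) give $\theta_{13}\to0$ and $m_2/m_3\to0$, while $\theta_{12}$
and $\theta_{23}$ remain generic.} This is the behavior that
Eq.~(\ref{fact}) cannot produce. The power $\lambda^4$ is the lowest available
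in this construction. For $X(N)=-k$ one finds $\rho\ap8\pi^2\lambda^{4k}$, and
$k\le0$ would allow a Planck-scale term linear in $N$ in the superpotential.

For a numerical comparison take $m_{3/2}=10^3$ TeV, $\tan\beta=2$ and
$\Delta=0$. Then $a_0^2=15$ meV and $b_0^2=3.8$ meV. Coefficients of unit
modulus give $\rho=0.38$, against the measured $0.57$. To exhibit an exact fit,
take Eq.~(\ref{data}) with the Majorana phase that maximizes $m_{\beta\beta}$.
This gives $|m^\nu_{e\ell}|=(3.69,\,2.68,\,7.59)$ meV, $|U_{\mu1}|^2=0.104$ and
$|U_{\tau1}|^2=0.215$. Equations (\ref{row}) and (\ref{anorm}) then yield
\begin{equation}
|\hat a_\ell|=(0,\,1.3,\,0.9),\qquad |\hat b_\ell|=(1.0,\,0.7,\,2.0).
\end{equation}
All six oscillation parameters are reproduced with coefficients within a factor
of about two of unity.

The same scale is favored on independent grounds. For scalar masses near $10^3$
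TeV, the measured Higgs mass requires $\tan\beta$ near 2 \cite{BGSS}. Such a
value is natural for $h_1+h_2=0$, and it matches bottom and tau Yukawa
couplings of order $\lambda^3$. Flavor violation in the soft masses led
Ref.~\cite{CHC} to reject gravity mediation at the weak scale. For squark
mixing of Cabibbo size, however, the sensitivity of kaon mixing ends near
$10^3$ TeV \cite{AHZ}. The mixing of the first two generations is $\lambda$ for
left-handed squarks, and $\lambda^2$ (Model 1) or $\lambda$ (Model 2) for
right-handed down squarks. Selectron-smuon mixing is $O(\lambda^{18})$, so
$\mu\to e$ transitions are unobservable. These considerations also single out
the charge 9 in Eq.~(\ref{charges}). The value 10 would lower $m_{3/2}$ to
about 50 TeV, and the value 8 would leave $L_1Q_1D^c_1$ unsuppressed.

We estimate the loop corrections to Eq.~(\ref{mnu}) by power counting. Loops of
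heavy scalars and Higgsinos contribute at most about
$\lambda^{18}v^2/16\pi^2m_{3/2}\ap10^{-4}b_0^2$. They are this small because
they lack the enhancement from the light gauginos. Vertex corrections misalign
the bino and wino couplings by an angle of order $g^2/16\pi^2$. Running to low
energy rescales the two terms, with flavor dependence suppressed by the tau
Yukawa coupling. We therefore expect $m_1\lesssim10^{-5}$ eV, and
Eq.~(\ref{row}) should hold to about one percent.

\medskip

The models predict normal ordering, $\sum_Am_A=59$ meV, $m_\beta=8.9$ meV and
$1.4\le m_{\beta\beta}\le3.7$ meV. These values hold in any model with $m_1=0$.
A more specific test comes from the wino, which is the lightest superpartner
for $|\Delta|\le m_{3/2}$ and has a mass of a few TeV. Its only renormalizable
$L$-violating coupling to light fields is to the lepton and Higgs doublets,
with strength proportional to $g\xi_\ell$. The rates of
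$\tilde W^0\to\ell^\pm W^\mp$ and $\tilde W^\pm\to\ell^\pm Z,\,\ell^\pm h$ are
therefore proportional to $|b_\ell|^2$. By Eqs.~(\ref{row}) and (\ref{bnorm}),
the flavor fractions in each of these channels are
\begin{equation}
f_\ell=\frac{|m^\nu_{e\ell}|^2}{m_\beta^2}
=\frac{|m_2U_{e2}U_{\ell2}+m_3U_{e3}U_{\ell3}|^2}
{m_2^2|U_{e2}|^2+m_3^2|U_{e3}|^2},\qquad
f_e=\left(\frac{m_{\beta\beta}}{m_\beta}\right)^2 .
\label{frac}
\end{equation}
No unknown coefficient or superpartner mass enters. Once the oscillation
parameters are known, the two independent fractions depend on one Majorana
phase. They lie on an ellipse in the $(f_e,f_\mu)$ plane, with
$0.026\le f_e\le0.17$. A measurement would both test the model and determine
$m_{\beta\beta}$. By contrast, when gaugino exchange generates the atmospheric
mass, as in Ref.~\cite{CHC}, the fractions in $\ell W$ decays are close to
$|U_{\ell3}|^2=(0.02,0.47,0.51)$ \cite{MRV}. At the fit point above,
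Eq.~(\ref{frac}) gives $(0.17,0.09,0.74)$. The wino is too heavy for the LHC,
so this test needs a future collider.

\medskip

It remains to check the charge assignments of Table~\ref{tab}. Both give
$(V_{us},V_{cb},V_{ub})\ap(\lambda,\lambda^2,\lambda^3)$ and up-type Yukawa
couplings $(\lambda^8,\lambda^4,1)$. The down-type and charged lepton Yukawa
couplings are both $\lambda^3(\lambda^5,\lambda^2,1)$ in Model 1. In Model 2
they are $\lambda^3(\lambda^5,\lambda^3,1)$ and
$\lambda^3(\lambda^6,\lambda^2,1)$. The mixed anomalies are
\begin{align}
{\cal A}_3&=\textstyle\sum_i(2q_i+u_i+d_i),\qquad
{\cal A}_2=\sum_i(3q_i+l_i)+h_1+h_2,\nonumber\\
{\cal A}_1&=\textstyle\sum_i(\frac13q_i+\frac83u_i+\frac23d_i+l_i+2e_i)+h_1+h_2,
\nonumber\\
{\cal A}_1'&=\textstyle\sum_i(q_i^2-2u_i^2+d_i^2-l_i^2+e_i^2)-h_1^2+h_2^2 .
\end{align}
Green-Schwarz cancellation requires
${\cal A}_3={\cal A}_2=\frac35{\cal A}_1$ and ${\cal A}_1'=0$ \cite{GS}. The
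tabulated charges give
\begin{equation}
({\cal A}_3,{\cal A}_2,{\cal A}_1,{\cal A}_1')
=\left(28,28,\tfrac{140}{3},\tfrac{928}{9}\right)\quad{\rm and}\quad
\left(29,29,\tfrac{145}{3},\tfrac{1312}{9}\right).
\end{equation}
Now add to each charge $\zeta$ times the hypercharge, normalized to 2 for
$E^c$. This changes neither the selection rule nor ${\cal A}_{1,2,3}$, and it
shifts ${\cal A}_1'$ by $2\zeta{\cal A}_1$. The values of $\zeta$ in the table
set ${\cal A}_1'$ to zero. The $SU(3)$ and $SU(2)$ anomaly coefficients of the
$R$-symmetry are $3$ and $-5$, which agree modulo 2 as required \cite{Z4}. The
cubic and gravitational anomalies depend on the hidden sector and are not
imposed.

The stability of the proton is a consequence of these conditions. Let $S_d$ be
the sum of the three diagonal down-type Yukawa exponents, which is 16 or 17.
For $h_1=h_2=0$, the condition ${\cal A}_2={\cal A}_3$ reads
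$9q_3+15+9=12+S_d$, so $q_3=4/9$ or $5/9$. Every tabulated charge equals $3q_3$
times the baryon number, modulo integers. An operator has integer charge only
if it changes $B$ by a multiple of three. Proton decay and
neutron-antineutron oscillation are thus forbidden to all orders in $\lambda$
and $1/M$. This is baryon triality, obtained from $U(1)_X$ in the manner of
Ref.~\cite{DLMT}.

The construction has some costs. The weak scale is tuned, and the lepton
charges, which are chosen rather than derived, are as large as 18. The $U(1)_X$
$D$-term must be below about a tenth of the squared scalar masses, so that
fields of negative charge are not tachyonic. We have assumed this, and the
stabilization of the moduli, without building a hidden sector. Dark matter and
the baryon asymmetry need other sources. Finally, $\theta_{13}$ and $m_2/m_3$
are only moderately small, so models that attribute them to fluctuations of the
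coefficients remain viable \cite{AFMM}. Our claim concerns their parametric
origin and the relation (\ref{frac}), not a statistical preference.

\medskip

To conclude, we have shown that a factorized neutrino mass matrix with
nondegenerate masses has two large mixing angles only if $U(1)_X$ treats the
three lepton doublets alike. It then explains neither $\theta_{13}$ nor
$m_2/m_3$. One flavon is nevertheless sufficient if the atmospheric mass comes
from a superpotential coupling to a singlet and the solar mass from $R$-parity
violation in the K\"ahler potential. The resulting models describe the charged
fermion hierarchies, satisfy the Green-Schwarz conditions and have a stable
proton. They give $\theta_{12}\ap\theta_{23}\ap1$,
$\theta_{13}\ap m_2/m_3\ap8\pi^2\lambda^4$, $m_1\simeq0$ and
$m_3\ap\lambda^{14}v^2/m_{3/2}$ with $m_{3/2}\ap10^3$ TeV. They predict that
the electron fraction in wino decays equals $(m_{\beta\beta}/m_\beta)^2$.

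\begin{table}[h]
\caption{$U(1)_X$ charges of the two models, with $h_1=h_2=0$ and
$X(N)=X(\phi)=-1$. Quark charges are multiplied by 9. The gauged charge is the
listed one plus $\zeta$ times the hypercharge.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Model & $9q_{1,2,3}$ & $9u_{1,2,3}$ & $9d_{1,2,3}$ & $l_{1,2,3}$
& $e_{1,2,3}$ & $\zeta$\\ \hline
1 & $31,22,4$ & $41,14,-4$ & $41,23,23$ & $-9,9,9$ & $17,-4,-6$ & $-116/105$\\
\hline
2 & $32,23,5$ & $40,13,-5$ & $40,31,22$ & $-9,9,9$ & $18,-4,-6$ & $-656/435$\\
\hline
\end{tabular}
\end{table}

\end{document}
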